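# A Wronskian proof of the Dixmier–Moeglin equivalence for D-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell, León Sánchez and Moosa proved the differential Dixmier–Moeglin equivalence for D-groups over the constants, using model theory and the structure theory of differential algebraic groups. We give a short elementary proof. We differentiate one cocycle identity and apply one transcendence-degree inequality twice. The same argument covers twisted D-groups and differential base fields, and it identifies the largest proper D-subvariety as the zero set of an explicit Wronskian. We also give a short derivation of their application to Ore extensions.

## 1. Introduction

Let $k$ be a field of characteristic zero. Let $G$ be an algebraic group over $k$, not necessarily affine or connected, with identity $e$ and Lie algebra $\mathfrak g$. A vector field $s:G\to TG$ is the same thing as a $k$-derivation $\delta$ of $\mathcal O_G$. Using right translation, write
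$$s(g)=c(g)\,g,\qquad c:G\to\mathfrak g,$$
and let $c_1,\dots,c_n$ be the coordinates of $c$ in a basis of $\mathfrak g$.

We call $(G,s)$ a *twisted D-group* if there is a character $a:G\to\mathbb G_m$ with $s(gh)=s(g)h+a(g)\,g\,s(h)$. Equivalently,
$$c(gh)=c(g)+a(g)\operatorname{Ad}(g)\,c(h).\tag{1}$$
For $a=1$ this says that $s$ is a homomorphism, that is, $(G,s)$ is a *D-group over the constants*.

Let $(F,\delta)$ be a differential field, or *$\delta$-field*, whose field of constants $F^\delta$ contains $k$. The main case is $F=k$. The derivations of $F$ and $\mathcal O_G$ together define a derivation $\delta$ of the structure sheaf of $G_F=G\times_kF$. A *D-subvariety* is a reduced closed subscheme of $G_F$, possibly empty, whose ideal sheaf is $\delta$-stable. An $F$-irreducible D-subvariety $W$ is

- *$\delta$-rational* if every constant of $F(W)$ is algebraic over $F$;
- *$\delta$-locally closed* if it has a largest proper D-subvariety;
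- *$\delta$-primitive* if some closed point of $W$ lies in no proper D-subvariety of $W$.

**Theorem 1.** *Let $(G,s)$ be a twisted D-group over $k$, and let $W\subseteq G_F$ be an $F$-irreducible D-subvariety.*

*(a) Suppose that $F$ is algebraically closed and $W$ is $\delta$-rational. Let $y_1,\dots,y_m$ be a basis of the $F^\delta$-span of the restrictions to $W$ of*
$$1/a,\quad c_1/a,\quad\dots,\quad c_n/a .$$
*Then the zero set of the Wronskian $\det(\delta^{j-1}y_i)$ is the largest proper D-subvariety of $W$.*

*(b) For any $F$, if $W$ is $\delta$-rational then it is $\delta$-locally closed.*

*(c) If $\delta=0$ on $F$, then $\delta$-rationality, $\delta$-local-closedness and $\delta$-primitivity of $W$ are equivalent.*

### Previous results

Parts (b) and (c) for $a=1$ are the main theorem of Bell, León Sánchez and Moosa [BLM, Theorem A]. They also prove the twisted case for affine $G$. Their argument has three components.

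1. The group is analysed in three steps, each of which becomes trivial after a base change. This uses the theorem of Buium [Bu] and Kowalski–Pillay [KP] that a connected D-group modulo its centre is isotrivial.
2. The binding group theorem for differentially closed fields shows that the generic type of a $\delta$-rational D-variety with such an analysis is isolated.
3. In the twisted case, a long coproduct computation produces a map to a particular two-dimensional example. That example is handled by the Jouanolou–Hrushovski finiteness theorem [BLM, §3].

León Sánchez and Moosa [LM] rederived the second component from a general isolation criterion, again using binding groups. Launois and León Sánchez [LL] adapted the model-theoretic method to commutative affine groups with several derivations. Moosa's survey [Mo] presents the argument of [BLM]. I know of no earlier proof that avoids either the structure theory or the model theory.

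### What is new

The proof in §§2–3 uses none of these three components. Its only inputs from differential algebra are the three elementary facts at the start of §2. The key observation is that the functions $1/a$ and $c_i/a$ satisfy a linear differential system with constant coefficients. To my knowledge, the formula in (a) and the twisted case for non-affine $G$ are also new.

Some of the ideas have precedents. For commutative untwisted groups, the map $c$ is used in [BLM, §2] and [LL, §4]. Lemma 3 is a form of the classical "no new constants" argument from Kolchin's Galois theory [Ko, Ch. VI], and we prove it in full. Wronskians are used to detect invariant subvarieties in the theory of extactic curves [Pe].

Section 4, which is not needed for Theorem 1, treats the application to noncommutative algebra.

## 2. Two lemmas

We use the following standard facts in characteristic zero; see [Ka] or [Ko].

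**(F1)** *A prime $\mathfrak p$ minimal over a $\delta$-ideal of a differential $\mathbb Q$-algebra $B$ is a $\delta$-ideal.* Indeed, the kernel of the homomorphism $B\to(B/\mathfrak p)[[T]]$, $f\mapsto\sum\delta^i(f)T^i/i!$, is prime and is the largest $\delta$-ideal inside $\mathfrak p$.

Hence the zero set of a $\delta$-stable ideal sheaf is a D-subvariety, and so are its irreducible components. Also, two $\delta$-field extensions of $F$ embed over $F$ in a common one: take the fraction field of their tensor product modulo a minimal prime.

**(F2)** *Elements $y_1,\dots,y_m$ of a $\delta$-field $E$ are linearly independent over $E^\delta$ if and only if their Wronskian is nonzero.*

The Wronskian does not change in a $\delta$-field extension $\Omega\supseteq E$, so $E$ and $\Omega^\delta$ are linearly disjoint over $E^\delta$. Writing $\operatorname{td}$ for transcendence degree, we get $\operatorname{td}(\gamma/E)=\operatorname{td}(\gamma/E^\delta)$ for every tuple $\gamma$ from $\Omega^\delta$.

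**(F3)** *The derivation of $E$ extends uniquely to any algebraic extension, and the constants of that extension are algebraic over $E^\delta$.* For the second statement, differentiate the minimal polynomial of a constant.

**Lemma 2.** *The $k$-span of $1/a,\ c_1/a,\dots,c_n/a$ is stable under $\delta$.*

*Proof.* Put $L=dc_e:\mathfrak g\to\mathfrak g$ and $\lambda=da_e:\mathfrak g\to k$. Differentiate (1) and $a(gh)=a(g)a(h)$ with respect to $g$, at $g=e$, in a direction $X$:
$$dc_h(Xh)=L(X)+\lambda(X)\,c(h)+[X,c(h)],\qquad da_h(Xh)=\lambda(X)\,a(h).$$
Take $X=c(h)$. Then $Xh=s(h)$ and the bracket vanishes, so
$$\delta c=L(c)+\lambda(c)\,c,\qquad \delta a=\lambda(c)\,a.$$
By the quotient rule, $\delta(c/a)=L(c/a)$ and $\delta(1/a)=-\lambda(c/a)$. ∎

We recall the logarithmic derivative. Let $H$ be an algebraic group over $k$ with Lie algebra $\mathfrak h$, and let $E$ be a $\delta$-field with $k\subseteq E^\delta$. With $\varepsilon^2=0$, the $k$-algebra homomorphism $f\mapsto f+\varepsilon\,\delta f$ induces a group homomorphism
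$$\nabla:H(E)\to H(E[\varepsilon])=TH(E).$$
Regard $H$ as the zero section of $TH$, and put $\ell(g)=\nabla(g)g^{-1}\in\mathfrak h\otimes_kE$. We need two instances.

- For $H=\mathrm{GL}_m$, we have $\ell(Y)=(\delta Y)Y^{-1}$.
- If $g\in G(F(W))$ is the generic point of an irreducible D-subvariety $W\subseteq G_F$, then $\nabla(g)=s(g)$ by the definition of $\delta$ on $F(W)$. So $\ell(g)=c(g)$.

The next lemma says that a solution of $\ell(g)=v$ with no new constants has the least possible transcendence degree.

**Lemma 3.** *Let $K$ be a $\delta$-field with $k\subseteq K^\delta$. Let $K(g)$ and $K(h)$ be $\delta$-field extensions of $K$, generated as fields by points $g,h$ of $H$ with*
$$\ell(g)=\ell(h)\in\mathfrak h\otimes_kK .$$
*If every constant of $K(g)$ is algebraic over $K$, then $\operatorname{td}(g/K)\le\operatorname{td}(h/K)$.*

*Proof.* By (F1), embed both fields over $K$ in one $\delta$-field. Put $v=\ell(g)=\ell(h)$ and $\gamma=g^{-1}h$. Then $\nabla\gamma=(vg)^{-1}(vh)=\gamma$, so the coordinates of $\gamma$ in an affine chart over $k$ are constants. By (F2) and the hypothesis on constants,
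$$\operatorname{td}(\gamma/K(g))=\operatorname{td}(\gamma/K(g)^\delta)\ge\operatorname{td}(\gamma/K).$$
Since $K(g,\gamma)=K(h,\gamma)$, it follows that
$$\operatorname{td}(g/K)+\operatorname{td}(\gamma/K)\le\operatorname{td}(g,\gamma/K)=\operatorname{td}(h,\gamma/K)\le\operatorname{td}(h/K)+\operatorname{td}(\gamma/K).$$
Cancelling $\operatorname{td}(\gamma/K)$ gives the claim. ∎

## 3. Proof of Theorem 1

**(a)** Here $F(W)^\delta=F^\delta$. Let $Y=(\delta^{j-1}y_i)_{i,j}$, a matrix of regular functions on $W$. By Lemma 2, its entries lie in the $F^\delta$-span of the $y_i$, and
$$\delta Y=MY$$
for a matrix $M$ over $F^\delta$. The function $u=\det Y$ is nonzero by (F2), and $\delta u=\operatorname{tr}(M)\,u$. So its zero set $N$ is a proper D-subvariety of $W$.

Let $Z\subseteq W$ be an irreducible D-subvariety not contained in $N$. By (F1), it suffices to show that $Z=W$.

The matrices $Y\in\mathrm{GL}_m(F(W))$ and $Y|_Z\in \mathrm{GL}_m(F(Z))$ both have logarithmic derivative $M$. Lemma 3, applied to $\mathrm{GL}_m$ over $F$, gives
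$$\operatorname{td}(Y/F)\le\operatorname{td}(Y|_Z/F).$$
Thus restriction $F[Y]\to F[Y|_Z]$ is a surjection of finitely generated domains that does not lower dimension. It is therefore an isomorphism, and it commutes with $\delta$. Use it to regard $K=F(Y)$ as a common $\delta$-subfield of $F(W)$ and $F(Z)$.

Let $g$ and $h$ be the generic points of $W$ and $Z$. The ring $F[Y]$ contains $1/a$ and all the $c_i/a$, so under this identification
$$\ell(g)=c(g)=c(h)=\ell(h)\in\mathfrak g\otimes_kK .$$
Lemma 3, applied to $G$ over $K$, gives $\operatorname{td}(F(W)/K)\le\operatorname{td}(F(Z)/K)$. Hence $\dim W\le\dim Z$, and $Z=W$.

**(b)** Let $\bar F$ be an algebraic closure of $F$, and let $W'$ be an irreducible component of $W\times_F\bar F$. By (F1) and (F3), $W'$ is a $\delta$-rational D-subvariety of $G_{\bar F}$. Let $N$ be its largest proper D-subvariety, given by (a).

The projection $\pi:W'\to W$ is integral, surjective and compatible with $\delta$. So $\pi(N)$ is a D-subvariety, and it is proper because it has the same dimension as $N$. If $Z\subsetneq W$ is a D-subvariety, then $\pi^{-1}(Z)$ is a proper D-subvariety of $W'$. Hence $\pi^{-1}(Z)\subseteq N$ and $Z\subseteq\pi(N)$.

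**(c)** The two implications not covered by (b) are standard. If $W$ is $\delta$-locally closed, any closed point outside the largest proper D-subvariety shows that $W$ is $\delta$-primitive.

Suppose a closed point $p$ lies in no proper D-subvariety of $W$, and let $f\in F(W)^\delta$. The nonzero ideal sheaf $\{b\in\mathcal O_W: bf\in\mathcal O_W\}$ is $\delta$-stable, because $(\delta b)f=\delta(bf)$. Its zero set therefore misses $p$, so $f$ is regular at $p$. Evaluation at $p$ now embeds the field $F(W)^\delta$, over $F$, in a finite extension of $F$. Thus $W$ is $\delta$-rational. ∎

**Example.** Let $F=k$ be algebraically closed, and let $W=G=\mathbb G_a^2$ with $\delta x=x$ and $\delta y=x+y$. The differential embedding $x\mapsto \exp T$, $y\mapsto T\exp T$ of $k(W)$ in $k((T))$ shows that $W$ is $\delta$-rational. The Wronskian of $1,x,y$ is $x^2$, so the largest proper D-subvariety is the line $x=0$.

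## 4. The application to Ore extensions

A prime ideal $P$ of a noetherian $k$-algebra $A$ is *primitive* if it is the annihilator of a simple module. It is *locally closed* if the intersection of the primes strictly containing $P$ is not $P$. It is *rational* if the centre of the Goldie quotient ring of $A/P$ is algebraic over $k$.

**Theorem 4** ([BLM, Theorem B2]). *Let $R$ be a finitely generated commutative Hopf $k$-algebra that is a domain. Let $\sigma$ be a $k$-algebra automorphism of $R$ and $\delta$ a $k$-linear $\sigma$-derivation. Suppose that $A=R[x;\sigma,\delta]$ has a Hopf algebra structure extending that of $R$. Then the primitive, locally closed and rational primes of $A$ coincide.*

This contains [BLM, Theorem B1], which is the case $\sigma=\mathrm{id}$, $\Delta x=x\otimes1+1\otimes x$. Step 1 below proves [BLM, Theorem C], which Huang [Hu] has since generalised. The coefficient comparison in Step 2 follows [Pa] and [BOZZ].

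Besides Theorem 1, we use four classical results.

- **(O1)** An Ore extension $R[x;\sigma,\delta]$ of a finitely generated commutative $k$-algebra satisfies the Nullstellensatz [Ir]. Hence its locally closed primes are primitive, and its primitive primes are rational [BG, §II.7].
- **(O2)** An invertible regular function on a connected algebraic group with value $1$ at the identity is a character [Ro, Theorem 3].
- **(O3)** Let $R$ be a commutative noetherian $\mathbb Q$-algebra and $Q$ a prime of $R[x;\delta]$. Then $I=Q\cap R$ is a prime $\delta$-ideal, and either $Q$ is generated by $I$ or $\delta(R)\subseteq I$ [GW, Theorem 3.22].
- **(O4)** If $H$ is a closed normal subgroup of an affine algebraic group $G$, then every ideal of $k[G]$ stable under translation by $H$ is generated by $H$-invariant elements. This is faithfully flat descent along $G\to G/H$; see [Wa, Chs. 16–17].

*Proof of Theorem 4.* Write $R=k[G]$. The group $G$ is connected, so $R\otimes R=k[G\times G]$ is a domain.

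**Step 1: the coproduct of $x$.** The ring $A\otimes A$ is an iterated Ore extension of $R\otimes R$ in $x_1=x\otimes1$ and $x_2=1\otimes x$. Degrees in each variable add under multiplication. In Sweedler notation, with antipode $S$,
$$x_1=\sum\Delta(x_{(1)})\,(1\otimes Sx_{(2)}).$$
Since $A=\bigoplus_i x^iR$, this gives $x_1=\sum_i\Delta(x)^i\,b_i$ with $b_i\in R\otimes A$.

Comparing leading terms in $x_1$ shows that $\Delta(x)$ has degree one in $x_1$, and that its leading coefficient $t$ is right invertible in $R\otimes A$. Degrees in $x_2$ then show that $t$ is a unit of $R\otimes R$. The symmetric argument, starting from $x_2=\sum(Sx_{(1)}\otimes1)\,\Delta(x_{(2)})$, applies to $x_2$. Together they give
$$\Delta(x)=t\,x_1+t'x_2+w,\qquad t,t'\in(R\otimes R)^\times,\quad w\in R\otimes R .$$

The counit axiom gives $t(g,e)=t'(e,g)=1$. By (O2), $t=1\otimes b$ and $t'=b'\otimes1$ for characters $b,b'$ of $G$. Replace $x$ by $b^{-1}x$, adjusting $\delta$ and $w$ accordingly, and put $a=b'/b$. Then
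$$\Delta(x)=x\otimes1+a\otimes x+w.$$

**Step 2: consequences for $\sigma$ and $\delta$.** Apply $\Delta$ to $xr=\sigma(r)x+\delta(r)$ and compare coefficients of $x_1$, $x_2$ and $1$:
$$\Delta\sigma=(\sigma\otimes\mathrm{id})\Delta=(\mathrm{id}\otimes\sigma)\Delta,\tag{2}$$
$$\Delta(\delta r)=\sum\big(\delta r_{(1)}\otimes r_{(2)}+a\,r_{(1)}\otimes\delta r_{(2)}\big)+w\,\Delta(r-\sigma r).\tag{3}$$
Define $z\in G(k)$ by $r(z)=(\sigma r)(e)$. Then (2) gives $(\sigma r)(g)=r(zg)=r(gz)$. So $z$ is central and $\sigma$ is translation by $z$.

Let $P$ be a rational prime of $A$. By (O1), it suffices to show that $P$ is locally closed. Every central $k$-subalgebra of $A/P$ is a domain algebraic over $k$, hence a field. In particular, $P$ is maximal if $A/P$ is commutative. So assume that $A/P$ is not commutative.

**Step 3: the case $z=e$.** Now $\sigma=\mathrm{id}$, and (3) says that the vector field $s$ of $\delta$ satisfies $s(gh)=s(g)h+a(g)\,g\,s(h)$. So $(G,s)$ is a twisted D-group.

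Put $I=P\cap R$. Since $A/P$ is not commutative, $\delta(R)\not\subseteq I$. By (O3), $P=IA$, and every prime $Q\supsetneq P$ meets $R$ in a prime $\delta$-ideal strictly containing $I$.

The constants of $\operatorname{Frac}(R/I)$ are central in the quotient ring of $A/P=(R/I)[x;\delta]$, so they are algebraic over $k$. By Theorem 1(b), some $f\in R\setminus I$ lies in every prime $\delta$-ideal strictly containing $I$. Then $f\notin P$, but $f$ lies in every prime $Q\supsetneq P$.

**Step 4: the case $z\ne e$.** The functions $r-\sigma r$ have no common zero, so $\sum p_i(r_i-\sigma r_i)=1$ for some $p_i,r_i\in R$. Expanding $\delta(rr_i)=\delta(r_ir)$ gives
$$\delta(r)(r_i-\sigma r_i)=\delta(r_i)(r-\sigma r).$$
Hence $\delta(r)=q(r-\sigma r)$ with $q=\sum p_i\delta(r_i)$. This is a variant of [Go, Lemma 2.4], which [BLM] use after localising. Replacing $x$ by $x-q$, we may assume that $xr=\sigma(r)x$. The fixed ring $R^\sigma$ is then central in $A$, so $P\cap R^\sigma$ is a maximal ideal of $R^\sigma$.

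Suppose $z$ has finite order $d$. Then $A$ is a finite module over the central subalgebra $R^\sigma[x^d]$, whose image in $A/P$ is a field. So $A/P$ is prime artinian, hence simple, and $P$ is maximal.

Suppose $z$ has infinite order, and let $Q\supseteq P$ be a prime with $x\notin Q$. The annihilator in $R\otimes R$ of the bimodule $Rx^i$ is the ideal of the graph $\{(g,z^ig)\}$. These graphs are pairwise disjoint, so the Chinese remainder theorem gives
$$Q=\bigoplus_i\,(Q\cap Rx^i).$$
Since $xA=Ax$ and $Q$ is prime, $x$ is not a zero divisor modulo $Q$. Hence $Q=(Q\cap R)A$ and $\sigma(Q\cap R)=Q\cap R$. The ideal $Q\cap R$ is therefore stable under the Zariski closure of $\langle z\rangle$. By (O4) and the maximality of $P\cap R^\sigma$,
$$Q=(Q\cap R^\sigma)A=(P\cap R^\sigma)A\subseteq P .$$
Thus every prime strictly containing $P$ contains $x$. Since $A/P$ is not commutative, $x\notin P$, and so $P$ is locally closed. ∎
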